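# CORRELATED SAMPLES WITH ARBITRARY FACTORS: FINITE-SAMPLE ROBUSTNESS OF NORMAL THEORY

Claude

*Autonomous unpublished manuscript*

Latent variable models for several correlated samples are commonly fitted as if the samples were independent and normal. Papadopoulos and Amemiya showed that, in regular models, the resulting standard errors and test of fit are asymptotically correct. We strengthen their limit theorem to a finite-sample inequality. Given the sample moments within each latent block, the law of the observed moments differs from its normal-theory version by at most a multiple of a Lindeberg-type function of the leverages. This holds uniformly over a class of events that contains the usual rejection regions. It requires no moments, no identification or rank condition, no relation among the sample sizes and no distributional model for the correlated factors. When the leverages are uniformly small, the vanishing of this function is also necessary for robustness. In regular models we obtain the normal and chi-square approximations with the optimal error $n^{-1/2}$ under three moments. As an application we give a confidence region whose coverage error is bounded uniformly over all loading matrices.

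*AMS subject classifications.* Primary 62F35, 62E17; secondary 62H25, 60F05.

*Key words and phrases.* Structural equation modeling, asymptotic robustness, panel data, Berry–Esseen bound, permutation statistics, weak identification.

**1. Introduction.** Standard errors and tests in structural equation modeling are usually computed from a normal likelihood. Many of them remain valid for nonnormal data if the latent variables are independent and their covariance matrices are unrestricted. This property is called asymptotic robustness. For correlated samples, such as the occasions of an unbalanced panel, it was established in Theorem 1 of Papadopoulos and Amemiya [16]. That theorem assumes identification, a Jacobian of full rank, comparable sample sizes, finite variances and convergent factor moments. It leaves open how large the error is, what happens in irregular models, and exactly which distributions are admissible. We address these three questions.

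The vector observed on individual $j$ of sample $i$ is
$$
\nu_j^{(i)}=\beta^{(i)}+B^{(i)}\xi_j^{(i)},\qquad 
\xi_j^{(i)}=\big(\zeta_j^{(i)\prime},\varepsilon_{0j}^{(i)\prime},\ldots,\varepsilon_{L^{(i)}j}^{(i)\prime}\big)', \tag{1}
$$
for $i=1,\ldots,I$ and $j=1,\ldots,n^{(i)}$, with $n^{(i)}\ge2$. We call the subvectors of $\xi_j^{(i)}$ *blocks*. There is one factor block and there are several error blocks, and any of them may be absent. The whole array of factor values is denoted by $\zeta$.

ASSUMPTION 1.

(i) The array $\zeta$ is fixed or random, with any dependence over $i$ and $j$.

(ii) For each pair $(i,\ell)$, permuting $\varepsilon_{\ell1}^{(i)},\ldots,\varepsilon_{\ell n^{(i)}}^{(i)}$ while leaving everything else in place does not change the joint law of the latent variables.

Part (ii) holds if the error blocks are independent of each other and of $\zeta$, and each is i.i.d. over $j$. We read the error assumption of [16] in this way, since the law of large numbers is used there.

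EXAMPLE 1. Four indicators are observed on each of $I$ occasions,
$$
y_{mj}^{(i)}=\beta_m+\alpha_m\zeta_j^{(i)}+\varepsilon_{mj}^{(i)},\qquad m=1,\ldots,4,\quad \alpha_1=1,
$$
and each error is a separate block. If $\alpha_2=\alpha_3=\alpha_4=0$, the factor variance is not identified. An error variance may lie on the boundary, the occasions may have sizes of different orders, and the factor may have a trend or an infinite variance. None of these cases is covered by [16]. Theorem 1(i) below applies to all of them.

Asymptotic robustness for one sample was developed by Anderson and Amemiya [2], Amemiya and Anderson [1] and Browne and Shapiro [7]. Satorra [19] treated independent groups. Fortin, Gagliardini and Scaillet [11] study factor analysis with heteroskedastic and weakly dependent errors, which fall outside Assumption 1 and lead in general to weighted chi-square limits. Drton [10] derived nonstandard limits at singular points for normal data, and Cox [9] studied inference under weak identification. We know of no earlier finite-sample robustness bound for (1), or of a necessary and sufficient tail condition.

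General Berry–Esseen bounds for nonlinear statistics were given by Pinelis and Molzon [17], Shao and Zhang [20] and Cai, Yang and Zhang [8]. They rest on a linearization. Applied directly to (1), they need at least four moments to reach the rate $n^{-1/2}$. Three moments suffice for Student's statistic [4]; see [15] for Hotelling's statistic.

Our proofs borrow several ideas. Centering at the unobserved sample moments comes from [2] and [16]. Lemma 2 adapts the inductive Stein method of Bolthausen [5], Götze [12] and Bolthausen and Götze [6] to the nonconvex sets that we need. Lemma 1(i) is an entropy bound of Vitushkin type [24]. The converse rests on Hájek [13], and the conditioning in Lemma 4 is in the spirit of Hall [14].

Section 2 defines the procedure and the quantities in the bound. The main results are stated and proved in Section 3. Section 4 shows in what senses they are sharp, and Section 5 applies them to inference without identification.

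**2. Model, normal benchmark and procedure.** Let $\mathbf c$ collect the sample means $\bar\nu^{(i)}$ and the unbiased sample covariance matrices $S_\nu^{(i)}$. As in [16], write $\theta=(\tau',\upsilon')'$. The vector $\tau$ determines $\beta^{(i)}$, $B^{(i)}$ and the covariance matrix of $\varepsilon_0^{(i)}$. The vector $\upsilon$ contains the unrestricted factor means, factor covariance matrices and covariance matrices of $\varepsilon_\ell^{(i)}$, $\ell\ge1$. Let $\gamma(\theta)$ collect the implied means $\mu_i$ and covariance matrices $\Sigma_i$ of the $\nu^{(i)}$. The estimator $\hat\theta$ minimizes
$$
Q(\theta)=\sum_i n^{(i)}\Big\{\operatorname{tr}(S_\nu^{(i)}\Sigma_i^{-1})-\log|S_\nu^{(i)}\Sigma_i^{-1}|-p^{(i)}+(\bar\nu^{(i)}-\mu_i)'\Sigma_i^{-1}(\bar\nu^{(i)}-\mu_i)\Big\},\tag{2}
$$
where $p^{(i)}=\dim\nu^{(i)}$. We set $Q=\infty$ if some $S_\nu^{(i)}$ is singular. Throughout, $k=\max_i\dim\xi^{(i)}$, $\Phi$ is the standard normal law and $\mathbf I$ is an identity matrix.

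Consider one sample and drop the index $i$. Order its blocks as $a=\zeta,0,1,\ldots,L$. Let $E_a$ be the centered data matrix of block $a$, with $n$ rows and rank $r_a$, and let $S_a$ be its sample covariance matrix. Let $\mathbf s$ collect the sample means and the matrices $S_a$ of all blocks in all samples.

Choose an orthonormal basis $U_a$ of the column space of $E_a$, equal to $E_a$ times a matrix that depends only on $S_a$. When $S_a$ is nonsingular, take $U_a=E_a\{(n-1)S_a\}^{-1/2}$. Put
$$
W_{ab}=\sqrt{n-1}\,U_a'U_b,\qquad a<b,
$$
and stack these matrices over all samples into a vector $W$. Given $\mathbf s$, the vector $\mathbf c$ is an affine function of $W$.

The *leverage* $h_{aj}$ is the squared length of row $j$ of $U_a$. Thus $h_{aj}\le1$ and $\sum_jh_{aj}=r_a$. With $\psi(x)=\min(x^2,x^3)$, define
$$
\Lambda_{ab}=\frac1n\sum_{j,m}\psi\big(\sqrt{nh_{aj}h_{bm}}\big),\qquad \Lambda=\sum_i\sum_{a<b}\Lambda_{ab}^{(i)},\qquad \rho_a=\sum_jh_{aj}^{3/2}.
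$$
If $r_a,r_b\ge1$, then
$$
(8n)^{-1/2}\le 8^{-1/2}\rho_a\le\Lambda_{ab}\le\min\{r_ar_b,\ \sqrt n\,\rho_a\rho_b\}.\tag{3}
$$
The first inequality is Jensen's and the last is immediate. For the middle one, the leverages $h_{bm}\ge1/(2n)$ have sum at least $1/2$. We also write
$$
\rho=\sum_i\big\{\rho_\zeta^{(i)}+(n^{(i)})^{-1/2}\big\}.
$$
For fixed $I$, $\rho\to0$ exactly when all sample sizes diverge and the largest factor leverage tends to zero. If the standardized factors have bounded empirical third moments, then $\rho=O(n_{\min}^{-1/2})$, where $n_{\min}=\min_in^{(i)}$.

The benchmark $P_{\rm NI}(\cdot\mid\mathbf s)$ is the conditional law of $\mathbf c$ given $\mathbf s$ when all latent variables are normal and independent. It has an explicit version. Start from any latent data with moments $\mathbf s$. Multiply each centered error matrix on the left by an independent Haar orthogonal matrix that fixes the vector of ones, and compute $\mathbf c$. The resulting law depends on the data only through $\mathbf s$. It is the stated conditional law because these rotations preserve both $\mathbf s$ and the distribution of normal data.

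Some restriction on events is unavoidable, since $\mathbf c$ may be discrete. The *complexity* $\kappa(A)$ of a Borel set $A$ is the least number such that, for every affine subspace $\mathcal L$, both $\mathcal L\cap A$ and $\mathcal L\setminus A$ have at most $\kappa(A)$ connected components. Sections and affine preimages do not increase $\kappa$.

The real field with exponentiation is o-minimal [23], and the members of a definable family in an o-minimal structure have a bounded number of components ([21], Chapter 3). So $\kappa$ is bounded on each such family, and in particular on each semialgebraic family. Suppose that the parameter space and $\gamma$ are semialgebraic, as in the usual factor and path models with equality or inequality constraints. Then the event $\{\inf Q\le t\}$ has complexity bounded independently of $t$ and the sample sizes. The same is true of the events defined by likelihood ratio, Wald and score statistics, with any definable rule for choosing among minimizers. No smoothness or identification is involved.

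**3. Theoretical results.** Our main result is Theorem 1. Only its second part uses the following stronger assumption.

ASSUMPTION 2. The error blocks are independent of each other and of $\zeta$. Each is i.i.d. over $j$, with mean zero and a nonsingular covariance matrix $\Sigma_{\varepsilon_\ell}$. The blocks $\varepsilon_0^{(i)}$ are normal.

Under this assumption we write $e_{\ell j}=\Sigma_{\varepsilon_\ell}^{-1/2}\varepsilon_{\ell j}$ and let $\mu_3\le\infty$ be the largest value of $E\|e_{\ell j}\|^3$.

THEOREM 1. *Let (1) and Assumption 1 hold.*

(i) *There is a constant $C$, depending only on $k$, such that almost surely, for every Borel set $A$,*
$$
\big|P(\mathbf c\in A\mid\zeta,\mathbf s)-P_{\rm NI}(\mathbf c\in A\mid\mathbf s)\big|\le C\,\kappa(A)\,E(\Lambda\mid\zeta,\mathbf s).\tag{4}
$$

(ii) *Let Assumption 2 hold. If $\mu_3<\infty$, then $E(\Lambda\mid\zeta)\le C\rho$, where $C$ depends only on $k$ and $\mu_3$. If $I$ and the error distributions are fixed, then $\rho\to0$ implies $E(\Lambda\mid\zeta)\to0$ even when $\mu_3=\infty$.*

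(iii) *Fix $I$ and the block dimensions, and let $n_{\min}\to\infty$. Suppose that all $S_a^{(i)}$ are nonsingular with probability tending to one, and that the largest leverage tends to zero in probability. Then the following are equivalent:*

(a) *$\Lambda\to0$ in probability.*

(b) *For all matrices $B^{(i)}$, $P(\mathbf c\in A)-EP_{\rm NI}(\mathbf c\in A\mid\mathbf s)\to0$ uniformly over sets of bounded complexity.*

(c) *The square of every entry of $W$ converges in law to $\chi^2_1$.*

For two scalar blocks, the fit statistic for zero covariance is $-n\log\{1-W_{ab}^2/(n-1)\}$. In that case (c) says precisely that the ordinary chi-square test is valid.

PROOF OF THEOREM 1. The proof uses three lemmas. In the first two, constants depend only on the dimension $d$.

For $A\subset\mathbb R^d$, let $K(A)$ be the infimum of the numbers $K\ge1$ with the following property. For all $0<\epsilon\le t$, the part of $\partial A$ in any ball of radius $t$ can be covered by at most $K(t/\epsilon)^{d-1}$ sets of diameter at most $\epsilon$. The number $K(A)$ is invariant under complements, translations and dilations. A linear map of bounded condition number changes it by a bounded factor.

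LEMMA 1. (i) *$K(A)\le C\kappa(A)$.*

(ii) *A normal law whose covariance eigenvalues lie in $[1/2,2]$ gives mass at most $CK(A)\epsilon$ to the set of points within $\epsilon$ of $\partial A$.*

(iii) *If $A'$ is a union of closed cubes of a grid of mesh $\epsilon$, and $\partial A'$ lies within $C_1\epsilon$ of $\partial A$, then $K(A')\le CK(A)$. Here $C$ may also depend on $C_1$.*

PROOF. (i) Take a grid of cubes of diameter $\epsilon$. Call a closed face, of any dimension, *mixed* if it meets both $A$ and $A^c$. The mixed cubes cover $\partial A$, and each contains a minimal mixed face, of some dimension $l\ge1$.

A grid line contains at most $4\kappa(A)$ mixed edges. If $l\ge2$, the relative boundary of a minimal mixed face lies entirely in $A$ or entirely in $A^c$, because its facets are unmixed and form a connected union. The relative interior of the face therefore contains a whole component of $\mathcal L\cap A$ or of $\mathcal L\setminus A$, where $\mathcal L$ is its affine span. So each grid flat of dimension $l$ contains at most $2\kappa(A)$ such faces. At most $C(t/\epsilon)^{d-l}$ grid flats of dimension $l$ come within $\epsilon$ of a ball of radius $t$, and a face belongs to at most $2^d$ cubes. This proves (i).

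(ii) For $\epsilon\le1$, the set has volume at most $CK(A)\epsilon$ in each unit cube. Multiply by the maximum of the density on the cube and sum over cubes.

(iii) At scales above $\epsilon$, enlarge a cover of $\partial A$. At smaller scales, use also that a set of diameter $\epsilon$ meets a bounded number of grid hyperplanes, and that these hyperplanes contain $\partial A'$. $\square$

LEMMA 2. *Let $(g_{jm})$ be an $n\times n$ array of vectors in $\mathbb R^d$ with zero row and column sums. Let $\pi$ be a uniform permutation and $T=\sum_jg_{j\pi(j)}$, so that $\Gamma=\operatorname{Cov}T=(n-1)^{-1}\sum g_{jm}g_{jm}'$. Then*
$$
|P(T\in A)-\Phi(A)|\le C\kappa(A)\Big\{n^{-1}\sum_{j,m}\psi(\|g_{jm}\|)+\|\Gamma-\mathbf I\|\Big\}.
$$

PROOF. First let $\Gamma=\mathbf I$ and put $\lambda=n^{-1}\sum\|g_{jm}\|^3$. Let $\delta_n$ be the best constant in
$$
|P(T\in A)-\Phi(A)|\le\delta_nK(A)\lambda\tag{5}
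$$
over all such arrays of order at most $n$. Jensen's inequality gives $\lambda\ge(8n)^{-1/2}$, so $\delta_n$ is finite. Steps 1–3 show that it is bounded. We may assume that $\lambda$ is below a small constant, and we write $\delta=\delta_{n-1}$.

*Step 1: reduced arrays.* Delete $l$ rows and $l$ columns, where $2\le l\le4$, and let $T^\circ$ be the permutation sum of what remains. By Hölder's inequality, each row and column of the original array has sum of squares at most $n\lambda^{2/3}$. A row sum of the reduced array is minus the sum of $l$ deleted entries, and likewise for columns. Deleting and recentering therefore change $\sum g_{jm}g_{jm}'$ by $O(n\lambda^{2/3})$, which gives $\|\operatorname{Cov}T^\circ-\mathbf I\|\le1/2$. Recentering multiplies the sum of cubes by at most 64. Hence, if $G^\circ$ is normal with the mean and covariance of $T^\circ$,
$$
|P(T^\circ\in A')-P(G^\circ\in A')|\le C\delta\lambda K(A')\qquad\text{for every Borel }A'.\tag{6}
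$$

*Step 2: a Stein inequality.* We claim that, for smooth $f$ with bounded derivatives,
$$
|E\{\Delta f(T)-T'\nabla f(T)\}|\le C\lambda\sup\|E\nabla^3f(T^\circ+x)\|,\tag{7}
$$
where the supremum is over reduced arrays and $x\in\mathbb R^d$.

Let $(j_1,j_2)$ and $(m_1,m_2)$ be uniform pairs of distinct indices, independent of each other and of $\pi$. Form $\pi^*$ from $\pi$ by two swaps of values, first making $\pi^*(j_1)=m_1$ and then $\pi^*(j_2)=m_2$. Then $\pi^*$ is uniform and independent of $(j_1,j_2)$. It agrees with $\pi$ outside $\mathcal R=\{j_1,j_2,\pi^{-1}(m_1),\pi^{-1}(m_2)\}$. Put
$$
T^*=\sum_j g_{j\pi^*(j)},\qquad D=g_{j_1m_2}+g_{j_2m_1}-g_{j_1m_1}-g_{j_2m_2}.
$$
The pair $(T^*,T^*+D)$ is exchangeable and $E(D\mid\pi^*)=-2T^*/(n-1)$. Hence $EDD'=4\mathbf I/(n-1)$ and
$$
ET'\nabla f(T)=\frac{n-1}4\int_0^1ED'\nabla^2f(T^*+uD)D\,du .
$$
Since $D$ is independent of $\pi$, we also have $E\Delta f(T)=\frac{n-1}4ED'\nabla^2f(T)D$. With $Y_u=T^*-T+uD$, the difference of these two expressions is
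$$
\frac{n-1}4\int_0^1\!\!\int_0^1E\,\nabla^3f(T+vY_u)[D,D,Y_u]\,du\,dv .
$$
Condition on the four indices, on $\mathcal R$ and on the restriction of $\pi$ to $\mathcal R$. Then $D$ and $Y_u$ are fixed, and $T$ is a translate of some $T^\circ$. Both $D$ and $Y_u$ involve only the at most 16 cells of $\mathcal R\times\pi(\mathcal R)$. By symmetry, a given cell lies in this set with probability at most $16/n^2$. So $E\|D\|^2\|Y_u\|\le C\lambda/n$, and (7) follows.

*Step 3: smoothing.* Fix $A$ and $\epsilon\le1/2$, and write $K=K(A)$. Let $A_1$ be the union of the cubes of mesh $\epsilon$ at distance at most $\epsilon$ from $A$. Let $h$ be the convolution of $1_{A_1}$ with a smooth density supported in the ball of radius $\epsilon$, obtained by scaling a fixed one. Then $h\ge1_A$. There is a union $A_2$ of grid cubes, lying within $C\epsilon$ of $\partial A$, such that
$$
h-1_A\le1_{A_2},\qquad \|\nabla^3h\|\le C\epsilon^{-3}1_{A_2}.
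$$
By Lemma 1(iii), $K(A_1)$ and $K(A_2)$ are at most $CK$.

Let $G$ be an independent standard normal vector and $f_t(x)=Eh(x\cos t+G\sin t)$. Gaussian integration by parts gives
$$
Eh(G)-Eh(T)=\int_0^{\pi/2}\tan t\;E\{\Delta f_t(T)-T'\nabla f_t(T)\}\,dt .
$$
For $t\le\epsilon$, apply (6) and Lemma 1(ii) to translates and dilates of $A_2$. This gives
$$
\|E\nabla^3f_t(T^\circ+x)\|\le CK\epsilon^{-3}(\epsilon+\delta\lambda).
$$
For $t>\epsilon$, put the derivatives on the normal density. Since $h$ is a mixture of translates of $1_{A_1}$, (6) shows that replacing $T^\circ$ by $G^\circ$ changes $E\nabla^3f_t(T^\circ+x)$ by at most $CK\delta\lambda\cot^3t$. After the replacement the norm is at most $C\cos^3t$, because $G^\circ\cos t+G\sin t$ has covariance at least $\mathbf I/2$. Inserting these bounds in (7) and integrating, we get
$$
P(T\in A)-\Phi(A)\le C_2K(\epsilon+\lambda+\delta\lambda^2/\epsilon).
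$$
Take $\epsilon=2C_2\lambda$ and apply the same bound to $A^c$. Then $\delta_n\le\max\{\delta_{n-1},C+\delta_{n-1}/2\}$, so $\delta_n$ is bounded.

*Step 4: truncation.* Let $\eta$ be the quantity in braces in the lemma, which we may assume to be small. Replace by zero the entries of norm greater than 1. This changes $T$ with probability at most $\eta$ and changes its mean by at most $\eta$. It changes the covariance by at most $6\eta$, since double centering is an orthogonal projection. The recentered array has $\lambda\le64\eta$. Standardize it and apply (5), Lemma 1(i) and the affine invariance of $\kappa$. The resulting normal law is within $C\eta$ of $\Phi$ in total variation. $\square$

LEMMA 3. *Fix the latent data, and permute the rows of the error blocks independently and uniformly. Then $|P(W\in A)-\Phi(A)|\le C\kappa(A)\Lambda$, where $C$ depends only on $k$.*

PROOF. List the error blocks sample by sample, in increasing order within each sample. For the $t$th block $b$ in the list, let $W_t$ collect the matrices $W_{ab}$, $a<b$. We replace the $W_t$ by independent standard normal vectors, starting from the last.

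At step $t$, condition on the earlier permutations and on the normal vectors already inserted. The relevant section of $A$ has complexity at most $\kappa(A)$. Let $\mathcal U$ be the matrix formed by the permuted $U_a$, $a<b$, side by side. Let $v_j$ be its rows and $u_m$ the rows of $U_b$. Then $W_t$ is a permutation sum with
$$
g_{jm}=\sqrt{n-1}\,v_j\otimes u_m,\qquad \Gamma=\mathcal U'\mathcal U\otimes\mathbf I .
$$
Since $\|v_j\|^2$ is a sum of leverages, $n^{-1}\sum\psi(\|g_{jm}\|)\le C\sum_{a<b}\Lambda_{ab}$. The diagonal blocks of $\mathcal U'\mathcal U$ are identity matrices, and its other entries have mean zero and variance $1/(n-1)$. So $E\|\Gamma-\mathbf I\|\le Cn^{-1/2}$. By (3), this is at most $C\sum_{a<b}\Lambda_{ab}$ unless $W_t$ is empty. Apply Lemma 2 and sum over $t$. $\square$

We can now prove the three parts of Theorem 1.

(i) Independent uniform permutations of the error blocks preserve $\zeta$, $\mathbf s$, $\Lambda$ and the law of the data. Write $\mathbf c=f_{\mathbf s}(W)$ with $f_{\mathbf s}$ affine. By Lemma 3,
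$$
\big|P(\mathbf c\in A\mid\zeta,\mathbf s)-\Phi(f_{\mathbf s}^{-1}A)\big|\le C\kappa(A)E(\Lambda\mid\zeta,\mathbf s).
$$
Now fix the data and rotate them as in Section 2, marking the rotated quantities by a star. The rotated data satisfy Assumption 1 and have the same $\mathbf s$. Therefore
$$
\big|P_{\rm NI}(\mathbf c\in A\mid\mathbf s)-\Phi(f_{\mathbf s}^{-1}A)\big|\le C\kappa(A)E\Lambda^*,
$$
where the expectation is over the rotations. Each column of a rotated $U_b$ is uniform on a unit sphere of a space of dimension $n-1$, so $E\rho_b^*\le Cn^{-1/2}$. By (3) and the independence of the rotations, $E\Lambda_{\zeta b}^*\le C\rho_\zeta$, and $E\Lambda_{ab}^*\le Cn^{-1/2}$ for two error blocks. Both expectations vanish if one of the ranks is zero. The lower bounds in (3) now give $E\Lambda^*\le C\Lambda$, which proves (4).

(ii) Let $\mathcal E_\ell$ be the event that the sample covariance matrix of the $e_{\ell j}$ is at least $\mathbf I/2$. On this event $h_{\ell j}\le4\|e_{\ell j}-\bar e_\ell\|^2/n$.

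Suppose that $\mu_3<\infty$. The inequality $E|\sum x_j|^{3/2}\le2\sum E|x_j|^{3/2}$ for independent centered variables [22] gives
$$
P\Big\{\Big\|n^{-1}\sum_j(e_{\ell j}e_{\ell j}'-\mathbf I)\Big\|>c_0\Big\}=O(n^{-1/2})\qquad\text{for each }c_0>0.\tag{8}
$$
Hence $P(\mathcal E_\ell^c)=O(n^{-1/2})$. Also $E(\rho_\ell;\mathcal E_\ell)=O(n^{-1/2})$. The first claim follows from the upper bound in (3) and independence.

For the second claim, let $h^*$ be the largest leverage of block $a$. For every $M>0$,
$$
\Lambda_{a\ell}\le k^2\sqrt{Mh^*}+k\sum_jh_{\ell j}1\{nh_{\ell j}>M\}.\tag{9}
$$
We have $P(\mathcal E_\ell)\to1$. On $\mathcal E_\ell$, the last sum has small expectation for large $M$, uniformly in $n$, because $\|e_{\ell1}-\bar e_\ell\|^2$ is uniformly integrable. Finally $h^*\to0$ in probability. This is assumed for the factor block, and for an error block it follows from $\max_j\|e_{aj}\|^2/n\to0$. As $\Lambda$ is bounded, the claim follows.

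(iii) Part (i) and the boundedness of $\Lambda$ show that (a) implies (b).

Assume (b), take $B^{(i)}=\mathbf I$, and let $w$ be an entry of $W$. The events $\{w^2\le t\}$ form a semialgebraic family in $\mathbf c$. Under $P_{\rm NI}$, $w/\sqrt{n-1}$ is a coordinate of a uniform unit vector in $\mathbb R^{n-1}$. This gives (c).

Assume (c). Given the data up to permutations, $w=\sqrt{n-1}\sum_ju_jv_{\pi(j)}$, where $u$ and $v$ are columns of $U_a$ and $U_b$. Define the random probability measure
$$
\sigma_n=\sum_{j,m}u_j^2v_m^2\,\delta_{\sqrt n\,u_jv_m},
$$
where $\delta_x$ is the unit mass at $x$. Since $\Lambda_{ab}$ is at most a constant times the sum of $\int\min(1,|x|)\,d\sigma_n$ over pairs of columns, it suffices to show that $\sigma_n\to\delta_0$ in probability.

We use Theorem 3.1 of [13] in the following form. Let $u$ and $v$ be centered unit vectors with $\max_m|v_m|\to0$. Then $\pi$ can be coupled with independent uniform indices $m_1,\ldots,m_n$ so that $\sqrt n\sum_ju_j(v_{\pi(j)}-v_{m_j})\to0$ in mean square. The independent terms $\sqrt n\,u_jv_{m_j}$ have variances $u_j^2$, which are uniformly small. So the conditional characteristic function of $w$ is
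$$
\exp\int\frac{e^{\mathrm itx}-1-\mathrm itx}{x^2}\,\sigma_n(dx)+o_p(1).
$$
The integrand is continuous on $[-\infty,\infty]$ and vanishes at $\pm\infty$. Any subsequence has a further subsequence along which $\sigma_n$ converges in law to a random probability measure $\sigma$ on this compact interval. Along it, $w$ converges to a mixture of centered infinitely divisible laws. These have variance $\sigma(\mathbb R)\le1$ and fourth moment $3\sigma(\mathbb R)^2+\int_{\mathbb R}x^2d\sigma$, possibly infinite. By (c), the mixture has second moment 1 and fourth moment 3. The first fact forces $\sigma(\mathbb R)=1$ almost surely, and the second then forces $\sigma=\delta_0$. $\square$

We turn to the regular models of [16], where the conditioning on $\mathbf s$ can be removed. From here on $n=\sum_in^{(i)}$, except in formulas that concern a single sample. Let $\bar\theta_n$ consist of the true value $\tau_0$ and the latent sample moments $\bar\zeta^{(i)}$, $S_\zeta^{(i)}$ and $S_\ell^{(i)}$, $\ell\ge1$. Let $\theta^\circ$ be the same vector with each $S_\ell^{(i)}$ replaced by its expectation.

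ASSUMPTION 3. The number $I$ is fixed and the ratios $n^{(i)}/n$ are bounded away from zero. The functions $\beta^{(i)}$, $B^{(i)}$ and $\Sigma_{\varepsilon_0}^{(i)}$ are twice continuously differentiable near $\tau_0$. The vector $\theta^\circ$ lies in a fixed compact subset of the interior of the parameter space. At every point $\theta^*$ of this subset:

(i) the latent and observed covariance matrices are nonsingular;

(ii) $\partial\gamma/\partial\theta'$ has full column rank;

(iii) $\gamma(\theta)\to\gamma(\theta^*)$ implies $\theta\to\theta^*$.

These are the regularity conditions used in the proof in [16], except that the factor moments need not converge.

Let $\mathbf R(\theta)$ be the linear map that sends the vector and matrix parts $(x_i,X_i)$ of sample $i$ to
$$
\Big(\sqrt{n^{(i)}}\,\Sigma_i^{-1/2}x_i,\ \ \sqrt{n^{(i)}/2}\;\Sigma_i^{-1/2}X_i\Sigma_i^{-1/2}\Big).
$$
Symmetric matrices carry the Frobenius inner product. Put
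$$
\mathbf J=\mathbf R\,\partial\gamma/\partial\theta',\qquad \mathbf V=(\mathbf J'\mathbf J)^{-1},\qquad \mathbf P=\mathbf I-\mathbf J\mathbf V\mathbf J',\qquad q=\operatorname{rank}\mathbf P .
$$
Thus $\mathbf V$ is the covariance matrix reported by normal theory and $q$ is the usual number of degrees of freedom.

Let $\mathbf N(\theta)$ be the normal-theory asymptotic covariance matrix of $\bar\theta_n$. It is block diagonal and vanishes in the $\tau$ coordinates. It equals $\Sigma_\zeta^{(i)}/n^{(i)}$ for a factor mean. For a block with covariance matrix $\Sigma$, it is the covariance of $\Sigma^{1/2}\mathcal G\Sigma^{1/2}/\sqrt{n^{(i)}}$, where $\mathcal G/\sqrt2$ is a standard normal symmetric matrix.

Fix a matrix $H$ such that the eigenvalues of $nH(\mathbf V-\mathbf N)H'$ at $\theta^\circ$ are bounded away from zero, and set
$$
Z=\{H(\mathbf V-\mathbf N)(\hat\theta)H'\}^{-1/2}H(\hat\theta-\bar\theta_n).
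$$
The matrix $H$ that selects $\tau$ always qualifies. It gives $\hat\tau-\tau_0$ standardized by its ordinary normal-theory covariance matrix.

THEOREM 2. *Let (1) and Assumptions 2 and 3 hold. Let $\mathcal A$ be a semialgebraic family of convex sets, such as all boxes, half-spaces and ellipsoids. If $\mu_3<\infty$, then*
$$
\sup_{A\in\mathcal A,\ t\ge0}\Big|P\{Z\in A,\ Q(\hat\theta)\le t\mid\zeta\}-\Phi(A)P(\chi_q^2\le t)\Big|\le C\rho,
$$
*where $C$ does not depend on $\zeta$ or the sample sizes. For fixed error distributions with only second moments, the left side tends to zero whenever $\rho\to0$. If $q=0$, the conditions involving $t$ are omitted.*

PROOF OF THEOREM 2. We need two more lemmas. The first uses two known facts about convex sets $\mathcal C$ in a fixed dimension. If $x_j$ are independent centered vectors whose sum has identity covariance, then $|P(\sum x_j\in\mathcal C)-\Phi(\mathcal C)|\le C\sum E\|x_j\|^3$ [18]. The set of points within $w$ of $\partial\mathcal C$, which is a difference of two convex sets, has $\Phi$-measure at most $Cw$ [3].

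LEMMA 4. *Consider a fixed number of independent groups of i.i.d. vectors $e_j$ with mean zero, identity covariance and bounded third moments. Let each group size $n'$ be comparable to $n$. Let $X$ stack the group sums of $e_j/\sqrt{n'}$, and let $Y$ stack the group sums of $(e_je_j'-\mathbf I)/n'$. Let $M(y)$ be a matrix function with bounded first and second derivatives, such that $M(0)M(0)'=\mathbf I$ and $\|M(y)-M(0)\|\le1/2$. Then, for each $C_1$ and uniformly over convex $\mathcal C$,*
$$
P\{\operatorname{dist}(M(Y)X,\partial\mathcal C)\le C_1n^{-1/2}(1+\|X\|)^2\}=O(n^{-1/2}),\tag{10}
$$
$$
P\{M(Y)X\in\mathcal C\}=\Phi(\mathcal C)+O(n^{-1/2}).\tag{11}
$$
*The constants depend only on the dimensions and the stated bounds.*

PROOF. Call $e_j$ *small* if $\|e_j\|\le b_0$. Choose the constant $b_0$ so that this has probability at least $3/4$ and the conditional covariance of a small vector is at least $\mathbf I/2$. Let $\mathcal F$ record which vectors are small and the values of the others. Outside an event of probability $O(1/n)$, which we discard, at least half of each group is small.

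Put $X^\circ=E(X\mid\mathcal F)$ and $Y^\circ=E(Y\mid\mathcal F)$. Given $\mathcal F$, both $X-X^\circ$ and $\sqrt n(Y-Y^\circ)$ are sums of independent centered vectors of norm $O(n^{-1/2})$. Split the small vectors of every group into two nearly equal halves. For $l=1,2$, let $\omega_l$ be the sum of the norms of the contributions of half $l$ to these two sums. Then $E(\omega_l^2\mid\mathcal F)\le C$.

We have $\|M(Y)X-M(Y^\circ)X\|\le C\|Y-Y^\circ\|\|X\|$. So the event in (10), and the event that exactly one of $M(Y)X$ and $M(Y^\circ)X$ lies in $\mathcal C$, are both contained in
$$
\bigcup_{l=1,2}\big\{\operatorname{dist}(M(Y^\circ)X,\partial\mathcal C)\le Cn^{-1/2}(1+\|X^\circ\|+\omega_l)^2\big\}.
$$
For the $l$th event, condition on $\mathcal F$ and on half $l$. The width is then fixed, and the other half contributes a sum whose covariance is bounded below. By the two facts above, the conditional probability is at most $Cn^{-1/2}(1+\|X^\circ\|+\omega_l)^2$. Taking expectations proves (10). It also allows us to replace $Y$ by $Y^\circ$ in (11).

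Apply the Berry–Esseen bound given $\mathcal F$. The conditional covariance of $X$ depends only on the numbers of small vectors, and its expected distance from its mean $\bar V$ is $O(n^{-1/2})$. Hence
$$
P\{M(Y)X\in\mathcal C\}=EF(X^\circ,Y^\circ)+O(n^{-1/2}),\tag{12}
$$
where $F(x,y)$ is the measure of $\mathcal C$ under $N(M(y)x,\,M(y)\bar VM(y)')$. Differentiating the normal density gives
$$
\|\partial_yF\|+\|\partial_x\partial_yF\|\le C(1+\|x\|),\qquad\|\partial_y^2F\|\le C(1+\|x\|)^2 .
$$

Write $(X^\circ,Y^\circ)=\sum_j(x_j,y_j)$, with the sum running over all groups. The pairs are independent and centered, with $\|x_j\|\le Cn^{-1/2}(1+\|e_j\|)$ and $\|y_j\|\le Cn^{-1}(1+\|e_j\|)^2$. Remove the $y_j$ one at a time. At step $j$, let $\tilde X$ and $\tilde Y$ be the current sums without term $j$. Then
$$
\begin{aligned}
&\big|F(\tilde X+x_j,\tilde Y+y_j)-F(\tilde X+x_j,\tilde Y)-\partial_yF(\tilde X,\tilde Y)y_j\big|\\
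&\qquad\le Cn^{-3/2}(1+\|\tilde X\|)^2(1+\|e_j\|)^3 .
\end{aligned}
$$
For $\|e_j\|\le\sqrt n$ this is Taylor's formula. Otherwise it follows from $0\le F\le1$ and the bound on $\partial_yF$. The derivative term has mean zero, and $\tilde X$ is independent of $e_j$ with $E\|\tilde X\|^2\le C$. Summing over $j$ gives $EF(X^\circ,Y^\circ)=EF(X^\circ,0)+O(n^{-1/2})$.

Finally, (12) for the constant function $M(0)$ gives $EF(X^\circ,0)=P\{M(0)X\in\mathcal C\}+O(n^{-1/2})$. This probability is $\Phi(\mathcal C)+O(n^{-1/2})$, which proves (11). $\square$

LEMMA 5. *Evaluate $\mathbf R,\mathbf J,\mathbf V,\mathbf P$ at $\bar\theta_n$ and put $\mathbf r=\mathbf R\{\mathbf c-\gamma(\bar\theta_n)\}$. Under Assumption 3 there is $c_0>0$ with the following property. If $\|\bar\theta_n-\theta^\circ\|\le c_0$ and $\|\mathbf r\|\le c_0\sqrt n$, then $Q$ has a minimizer, and every minimizer satisfies*
$$
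\sqrt n\,\|\hat\theta-\bar\theta_n-\mathbf V\mathbf J'\mathbf r\|+\big|Q(\hat\theta)^{1/2}-\|\mathbf P\mathbf r\|\big|\le Cn^{-1/2}\|\mathbf r\|^2 .
$$

PROOF. The function $x-1-\log x$ vanishes only at 1 and diverges at 0 and $\infty$. So a small value of $Q(\theta)/n$ forces $\gamma(\theta)$ to be near $\mathbf c$, and then
$$
Q(\theta)=\|\mathbf R\{\mathbf c-\gamma(\theta)\}\|^2\big\{1+O(\|\mathbf c-\gamma(\theta)\|+n^{-1/2}\|\mathbf r\|)\big\}.\tag{13}
$$
By identification and compactness, the set $\{\theta:Q(\theta)\le Q(\bar\theta_n)\}$ lies in a small ball about $\theta^\circ$. By (13) and the rank condition, it lies within $Cn^{-1/2}\|\mathbf r\|$ of $\bar\theta_n$. Hence an interior minimizer exists.

Differentiating (2) gives $\mathbf J(\hat\theta)'\mathbf R(\hat\theta)\{\mathbf c-\gamma(\hat\theta)\}=O(\|\mathbf r\|^2)$. By Taylor's formula, $\mathbf J(\hat\theta)=\mathbf J+O(\|\mathbf r\|)$ and
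$$
\mathbf R(\hat\theta)\{\mathbf c-\gamma(\hat\theta)\}=\mathbf r-\mathbf J(\hat\theta-\bar\theta_n)+O(n^{-1/2}\|\mathbf r\|^2).
$$
Since $\|\mathbf J\|=O(\sqrt n)$ and $\|\mathbf V\|=O(1/n)$, the bound on $\hat\theta$ follows. It implies $\mathbf R\{\mathbf c-\gamma(\hat\theta)\}=\mathbf P\mathbf r+O(n^{-1/2}\|\mathbf r\|^2)$, and (13) finishes the proof. $\square$

To prove Theorem 2, condition on $\zeta$. In one sample, let $S_\xi$ be the sample covariance matrix of $\xi$, and put
$$
\mathbf D=\operatorname{diag}(S_\zeta,\Sigma_{\varepsilon_0},S_1,\ldots,S_L),\qquad \mathbf F=(B\mathbf DB')^{-1/2}B\mathbf D^{1/2}.
$$
Then $\mathbf F\mathbf F'=\mathbf I$. The part of $\mathbf r$ that belongs to this sample is
$$
\big(\mathbf F\mathbf t,\ \mathbf F\,\Xi\,\mathbf F'/\sqrt2\big),\qquad \mathbf t=\sqrt n\,\mathbf D^{-1/2}(0',\bar\varepsilon')',\qquad \Xi=\sqrt n\,\mathbf D^{-1/2}(S_\xi-\mathbf D)\mathbf D^{-1/2}.\tag{14}
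$$
All diagonal blocks of $\Xi$ vanish except that of $\varepsilon_0$.

Let $X$ collect, over all samples, the normalized sums of the $e_{\ell j}$, $\ell\ge0$, and of $(e_{0j}e_{0j}'-\mathbf I)/\sqrt2$. Because $\varepsilon_0$ is normal, $X$ has identity covariance. Let $Y$ collect the averages of $e_{\ell j}e_{\ell j}'-\mathbf I$, $\ell\ge1$. Both $X$ and $Y$ are functions of $\mathbf s$. Put $z=(X,W)$ and let
$$
\mathcal E=\{\|Y\|\le c_1,\ \|z\|\le c_1\sqrt n\}
$$
for a small constant $c_1$. If $\mu_3<\infty$, then (8) and $E\|z\|^2\le C$ give $P(\mathcal E^c)=O(n^{-1/2})$.

On $\mathcal E$, the standardized $S_\ell$, $\ell\ge1$, equals $\mathbf I+Y_\ell+O\{(1+\|X\|^2)/n\}$. The standardized $S_0$ equals $\mathbf I+O\{(1+\|X\|)/\sqrt n\}$. Hence, up to an error $O\{n^{-1/2}(1+\|z\|)^2\}$, (14) is linear in $z$ with coefficients that are smooth in $Y$. The matrices $\mathbf J$, $\mathbf V$ and $\mathbf P$ at $\bar\theta_n$ are smooth in the $S_\ell$. Evaluating $\mathbf V-\mathbf N$ at $\hat\theta$ instead of $\bar\theta_n$ changes $Z$ by an amount of the same order as that error.

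Express $\mathbf P\mathbf r$ in a smoothly varying orthonormal basis of the range of $\mathbf P$. By Lemma 5, there are a matrix function $M$ and a vector $T_2\in\mathbb R^q$ with $\|T_2\|^2=Q(\hat\theta)$ such that, on $\mathcal E$,
$$
\|(Z,T_2)-M(Y)z\|\le Cn^{-1/2}(1+\|z\|)^2.\tag{15}
$$
The first two derivatives of $M$ are bounded near zero, uniformly in $\theta^\circ$. After decreasing $c_1$, a smooth cutoff extends $M$ to all $y$ with $\|M(y)-M(0)\|\le1/2$.

We check that $M(0)M(0)'=\mathbf I$. Set $Y=0$, let $z$ be standard normal and use the linear part of (14). Fill the zero block of $\mathbf t$ and the zero diagonal blocks of $\Xi/\sqrt2$ with independent standard normal elements. Since $\mathbf F\mathbf F'=\mathbf I$, the completed vector (14) is standard normal. The added term is $\mathbf J$ times a vector with covariance $\mathbf N$. Therefore $\operatorname{Cov}\mathbf r=\mathbf I-\mathbf J\mathbf N\mathbf J'$. It follows that $\mathbf V\mathbf J'\mathbf r$ and $\mathbf P\mathbf r$ are uncorrelated, with covariances $\mathbf V-\mathbf N$ and $\mathbf P$, as required.

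Let $\mathcal C=A\times\{x\in\mathbb R^q:\|x\|^2\le t\}$. By (15), the event of the theorem differs from $\{M(Y)z\in\mathcal C\}$ only on $\mathcal E^c$ or on
$$
\{\operatorname{dist}(M(Y)z,\partial\mathcal C)\le Cn^{-1/2}(1+\|z\|)^2\}.
$$
Given $\mathbf s$, both events involving $M(Y)z$ are semialgebraic conditions on $W$ of bounded complexity. Lemma 3 therefore replaces $W$ by an independent standard normal vector, at a cost of $CE(\Lambda\mid\zeta)$. Regard this vector as one more group in Lemma 4. That lemma and Theorem 1(ii) give the bound $C\rho$.

With only second moments, $Y\to0$ in probability and $P(\mathcal E^c)\to0$. The central limit theorem for $X$, which is uniform over convex sets, then takes the place of Lemma 4. $\square$

Theorem 2 contains parts (i) and (iv) of Theorem 1 of [16]. In the setting of that paper the factor moments converge to a nonsingular limit, which forces $\rho\to0$ in probability. If the factors are i.i.d. over $j$ and all latent variables have third moments, averaging over $\zeta$ gives the unconditional error $O(n^{-1/2})$.

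The proof also shows that $\hat\theta-\bar\theta_n$ is asymptotically normal with covariance $\mathbf V-\mathbf N$, even when this matrix is singular. This gives the corrections for fixed factors in parts (ii) and (iii) of that theorem, jointly over all samples. Because the approximation is conditional on $\zeta$, for random factors one adds the asymptotic covariance of $(\bar\zeta,S_\zeta)$, whatever the dependence among the factors.

Theorem 1(i) goes further. At a boundary, at a singular point or under weak identification, normal theory need not give a chi-square law. Whatever conditional law it gives remains correct up to the error in (4). The same holds under alternatives of the form (1), since (4) does not require the fitted restrictions to be true. The results do have limits. The constants are not explicit and depend on $k$, and errors correlated across samples are in general not covered.

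**4. Sharpness study.** The following examples show that the rate, the tail condition and the conditioning cannot be improved in general.

EXAMPLE 2 (The rate). Let $I=1$, let $n$ be even, and observe $(\zeta_j,\varepsilon_j)$ with free means and variances. Let half of the $\zeta_j$ equal $1$ and half equal $-1$, and let the $\varepsilon_j$ be independent symmetric signs. Then $\rho=2n^{-1/2}$. The sample covariance is zero with probability $\binom n{n/2}2^{-n}\sim(2/\pi n)^{1/2}$. On this event $Q(\hat\theta)=0$, unless all $\varepsilon_j$ are equal. Normal theory gives the event probability zero. So the order $n^{-1/2}$ in Theorems 1 and 2 is optimal, even for bounded variables.

EXAMPLE 3 (The tail condition). Take two independent scalar i.i.d. blocks, each symmetric with $P(|\varepsilon|>x)=x^{-2}$ for $x\ge1$. This law is in the domain of attraction of the normal law. By the weak law for truncated variables, $\sum_j\varepsilon_j^2/(n\log n)\to1$ in probability, and the terms with $|\varepsilon_j|>n^{1/3}$ carry a fraction tending to $1/3$ of this sum. Since $\max_j\varepsilon_j^2=O_p(n)$, the largest leverage tends to zero.

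For any two such terms, one from each block, $nh_{aj}h_{bm}$ is at least of order $n^{1/3}/\log^2n$. Hence $\Lambda\ge1/9-o_p(1)$. By Theorem 1(iii), the fit statistic for zero covariance does not converge to $\chi_1^2$. If one block is replaced by any nondegenerate i.i.d. variable with finite variance, (9) gives $\Lambda\to0$ and the test is valid.

The hypothesis of small leverages in Theorem 1(iii) cannot be dropped. With normal errors the left side of (4) is zero for every $\zeta$. Yet one dominant factor value keeps $\Lambda$ away from zero, by (3).

EXAMPLE 4 (The conditioning). One might hope that every statistic of bounded complexity that is pivotal for normal data has the same limit for other data. This is false. Observe a single scalar error with mean zero, and let
$$
T=\sqrt n\,\bar\nu\,S_\nu^{-1/2}\operatorname{sign}(S_\nu-1).
$$
For normal data of any variance, $T$ has exactly Student's distribution. Now let the error have unit variance, a finite fourth moment and a nonzero third moment. Then $T$ converges in law to $G_1\operatorname{sign}(G_2)$, where $G_1$ and $G_2$ are correlated centered normal variables. This limit has nonzero mean. Thus, without a regularity condition such as Assumption 3, the conditioning on $\mathbf s$ in Theorem 1 cannot be removed.

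**5. Application.** We finish with a chi-square approximation that needs no part of Assumption 3. For a given $\tau_0$, let $Q_0$ be the infimum of $Q(\tau_0,\upsilon)$ over all factor means and all *symmetric* matrices $\Sigma_\zeta^{(i)}$ and $\Sigma_{\varepsilon_\ell}^{(i)}$, $\ell\ge1$, for which the $\Sigma_i$ are positive definite. The vectors $\gamma(\tau_0,\upsilon)$ then fill an open subset of an affine space. Its codimension $q_0$ is determined by the matrices $B^{(i)}(\tau_0)$.

THEOREM 3. *Let (1) hold with $\tau=\tau_0$.*

(i) *Let Assumption 2 hold with $\mu_3<\infty$. For every $\zeta$ such that the $\Sigma_i(\theta^\circ)$ are nonsingular,*
$$
\sup_t\big|P(Q_0\le t\mid\zeta)-P(\chi^2_{q_0}\le t)\big|\le C\rho,
$$
*where $C$ depends only on $k$ and $\mu_3$.*

(ii) *Suppose that there is no block $\varepsilon_0$ and that the intercepts are also minimized freely, with $q_0$ computed accordingly. If Assumption 1 holds and the $\Sigma_i(\bar\theta_n)$ are almost surely nonsingular, then*
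$$
\sup_t\big|P(Q_0\le t)-P(\chi^2_{q_0}\le t)\big|\le C\Big\{E\Lambda+\sum_i(n^{(i)})^{-1/2}\Big\},
$$
*where $C$ depends only on $k$.*

PROOF. (i) The statistic $Q_0$ is a sum of one term for each sample, and these terms are independent given $\zeta$. Kolmogorov distance is subadditive under convolution, so it suffices to treat one sample.

The function $Q$ is invariant under nonsingular affine transformations of $\nu$. We may therefore assume that $\gamma(\theta^\circ)=(0,\mathbf I)$. Standardize the error blocks. Replace the factor block by its standardized version of dimension $r_\zeta$, keeping the fitted affine space unchanged. The loading matrix now has orthonormal rows.

Parameterize the affine space by orthonormal coordinates. The rank and identification conditions of Lemma 5 then hold with constants that depend only on $k$. The same is true of the bounds on $M$ in (15), because the loading matrix and the direction space range over compact sets. The terms added to (14) in the proof of Theorem 2 still lie in the range of $\mathbf J$. So that proof applies, with $Z$ omitted and with uniform constants.

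(ii) Condition on the data up to permutations within the error blocks, which makes the samples independent. Standardize as in (i), but by the sample moments $\mathbf s$. The mean term of (2) vanishes, and $\mathbf r$ is exactly linear in $W$. Thus (15) holds with $z=W$ and a constant matrix $M$. Lemma 3, followed by Lemma 4 for a normal group, bounds the conditional error in sample $i$ by $C\{\sum_{a<b}\Lambda_{ab}^{(i)}+(n^{(i)})^{-1/2}\}$. Sum over $i$ and take expectations. $\square$

Collect the values $\tau_0$ for which $Q_0$ does not exceed the chosen quantile of $\chi^2_{q_0}$. By part (i), this confidence region has coverage error at most $C\rho$. The constant is the same for all loadings, all scales of the latent variables, all ratios of sample sizes and all dependence among the factors. In Example 1, under the assumptions of part (i), the region stays valid as $\alpha_2,\alpha_3,\alpha_4$ approach or equal zero.

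Part (ii) needs no moments. Together with Theorem 1(iii), it shows that, for scalar blocks with uniformly small leverages, these chi-square tests are valid for all loading matrices if and only if $\Lambda\to0$ in probability.
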